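\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gS}{\mathfrak S}
\newcommand{\gw}{\mathfrak w}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\curv}{\mathscr C}
\newcommand{\eF}{\varepsilon_{\rm F}}
\newcommand{\eM}{\varepsilon_{\rm M}}
\newcommand{\vM}{v_{\rm M}}
\newcommand{\rnl}{\rho_{\rm nl}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}

\title[The spectrum of the defect density matrix]{Screened Multipoles and the Spectrum of the Defect Density Matrix in reduced Hartree-Fock Crystals}
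\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canc\`es and Lewin proved that, in the reduced Hartree-Fock model of an insulator, the change $Q$ of the density matrix caused by a small charged defect is not trace-class. We determine the decay of the eigenvalues of $Q$ for defects of any size, neutral or charged, in any insulating host. For an exponentially localized defect there are two possibilities. Either the $n$-th positive and negative eigenvalues are equivalent to $\pm c\,n^{-(\ell+2)/3}$, where $\ell$ is the order of the first nonzero screened multipole and $c>0$ is explicit, or the self-consistent potential decays exponentially and the eigenvalues are $O(e^{-cn^{1/3}})$. Every order occurs. Among the defects with no eigenvalue at the Fermi level, those of order at least $\ell$ form an analytic manifold of codimension $\ell^2$. In particular $Q$ is trace-class exactly when the net charge and a screened dipole vanish. For an arbitrary defect of finite mass, we also prove that $Q$ is trace-class if and only if its density is integrable, and we extend this equivalence to all the Schatten classes.
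\end{abstract}

\maketitle

\section{Introduction}

A local defect in an insulating crystal polarizes the electrons at all distances. In the reduced Hartree-Fock (rHF) approximation, this effect is described by the model of Canc\`es, Deleurence and Lewin \cite{CDL}. When the nuclear charge of the host is modified by $\nu$, the ground state density matrix is $\gamma_0+Q$, where $\gamma_0$ is the periodic Fermi sea. The operator $Q$ is Hilbert-Schmidt, it has a density $\rho\in L^2(\R^3)$, and the electrons feel the additional potential
$$V=(\rho-\nu)\star|\cdot|^{-1}.$$

Canc\`es and Lewin proved in \cite[Theorem 2]{CL} that $Q$ is not trace-class if $\nu\in L^1\cap L^2$ is small and $\int\nu\ne0$. For such defects they also showed that $\rho\notin L^1$ if the host is anisotropic, and they conjectured that $\rho\in L^1$ otherwise. Their theorem leads to three questions.
\begin{enumerate}
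\item How fast do the eigenvalues of $Q$ decay?
\item Which defects, large and neutral ones included, have a trace-class $Q$?
\item Can $\rho$ be integrable when $Q$ is not trace-class?
\end{enumerate}

This article answers the three questions, with no assumption on the size or the charge of the defect, or on the symmetry of the host. We attach to each localized defect an \emph{order} $\ell\in\{0,1,\dots,\infty\}$, that of the first multipole which survives the nonlinear screening. If $\ell$ is finite, the positive eigenvalues of $\pm Q$ satisfy
$$\boxed{\lambda_n^\pm(Q)\sim c\,n^{-(\ell+2)/3}}$$
with an explicit constant $c>0$. If $\ell=\infty$ and $\nu$ decays exponentially, so do $V$ and $\rho$. All orders occur in every crystal, and a generic small \emph{neutral} defect has order one, so that its $Q$ is not trace-class. The answer to the third question is negative for every defect of finite mass.

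Let us mention the closest earlier works. Gravejat, Lewin and S\'er\'e \cite{GLS} proved that the polarization density of the Dirac sea is integrable. Screening in the rHF model was studied for Yukawa forces by Lahbabi \cite{Lah} and at positive temperature by Levitt \cite{Lev}. For insulators, the Bloch analysis of the \emph{linearized} equation in \cite{CL} was developed by Gontier and Lahbabi \cite{GL}, and by Canc\`es, Levitt and Thomas \cite{CLT}, who obtained the far field of the screened interaction between infinitesimal displacements of nuclei. Our treatment of the linear equation follows these papers. Multipole expansions for \emph{nonlinear} defect problems were proved in lattice elasticity by Braun, Hudson and Ortner \cite{BHO}, and we use a bootstrap of the same kind. In Physics, defects are classified by their multipoles within response theory, see for instance \cite{For}. Our eigenvalue formula is of the type found by Birman and Solomyak \cite{BS} for operators of negative order. Such asymptotics are known for density matrices of atoms \cite{Sob,FMNS}, where they come from local singularities rather than from the far field.

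Section~\ref{sec:model} recalls the model, and Section~\ref{sec:response} describes the response of the crystal to an effective potential. The main result is stated in Section~\ref{sec:main}. Section~\ref{sec:orders} deals with infinite order and with the set of defects of a given order. The proofs are in Section~\ref{sec:proofs}.

\section{The reduced Hartree-Fock model for crystals}\label{sec:model}

\subsection{The perfect crystal}
Let $\cR$ be a lattice of $\R^3$, with half-open unit cell $\Gamma\ni0$, reciprocal lattice $\cR^*$ and Brillouin zone $\Gamma^*$. The mean-field Hamiltonian of the host is
$$H=-\tfrac12\Delta+V_{\rm per},\qquad V_{\rm per}\in L^2_{\rm per}\ \text{real}.$$
Its Bloch fibers $H_q=\frac12(-i\nabla+q)^2+V_{\rm per}$ act on $L^2_{\rm per}$ and have eigenvalues $\varepsilon_{n,q}$ and orthonormal eigenfunctions $u_{n,q}$. We assume that the Fermi level $\eF$ lies in a gap above the first $N\ge1$ bands, and we set $\gamma_0=1_{(-\infty,\eF)}(H)$. Spin is omitted.

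\subsection{The perturbed crystal}
We denote by $\gS_p$ the Schatten classes, by $D(\cdot,\cdot)$ the Coulomb energy, by $\cC$ the space of charges of finite Coulomb energy, and by $\cC'=\{U\in L^6:\nabla U\in L^2\}$ its dual. Let $\br x=(1+|x|^2)^{1/2}$, and let $\cM_s$ be the space of real measures with $\|\nu\|_{\cM_s}=\int\br x^s\,d|\nu|<\infty$. A \emph{defect} is any $\nu\in\cM_0$, so point charges are allowed. Note that $\nu\star|\cdot|^{-1}\in L^2+\cC'$.

Let $Q^{--}=\gamma_0Q\gamma_0$ and $Q^{++}=(1-\gamma_0)Q(1-\gamma_0)$. The energy is
$$E_\nu(Q)=\tr\big(|H-\eF|^{\frac12}(Q^{++}-Q^{--})|H-\eF|^{\frac12}\big)-\int\rho_Q\,(\nu\star|\cdot|^{-1})+\tfrac12D(\rho_Q,\rho_Q).$$
It is defined on the convex set of operators $-\gamma_0\le Q\le1-\gamma_0$ for which the first term is finite. Such a $Q$ is in $\gS_2$ and has a generalized trace $\tr_0Q=\tr(Q^{++}+Q^{--})$. Its density $\rho_Q\in L^2\cap\cC$ is defined by $\int\rho_QU=\tr_0(QU)$ \cite[Proposition 1]{CDL}.

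By \cite[Theorem 2]{CDL} and \cite[Theorem 1]{CL}, $E_\nu$ has a minimizer, all the minimizers have the same density $\rho$, and each of them solves
\begin{equation}\label{eq:scf}
\boxed{Q=1_{(-\infty,\eF)}(H+V)-\gamma_0+\delta,\qquad V=(\rho-\nu)\star|\cdot|^{-1}\in L^2+\cC',}
\end{equation}
where $0\le\delta\le1$ has its range in the finite-dimensional space $\ker(H+V-\eF)$. From now on $Q$ is any minimizer. The \emph{net charge} of the defect is
$$Z=\int d\nu-\tr_0Q .$$
We call $\nu$ \emph{regular} if $\eF\notin\sigma(H+V)$. Small defects are regular and satisfy $\tr_0Q=0$ \cite[Lemma 5]{CL}.

\section{Response to an effective potential}\label{sec:response}

Let $G_U(z)=(z-H-U)^{-1}$, and let $\curv$ be a contour around the occupied bands. The linear response to a potential $U$ and the polarizability are
$$Q_{1,U}=\frac1{2i\pi}\oint_\curv G_0(z)\,U\,G_0(z)\,dz,\qquad \chi_0U=\rho_{Q_{1,U}}.$$
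The operator $Q_{1,U}$ is off-diagonal, that is $Q_{1,U}^{++}=Q_{1,U}^{--}=0$, and it vanishes for constant $U$. Lemma~\ref{lem:local} below gives a meaning to these objects when $U$ grows polynomially. We first state that the linear term is the only obstruction to $Q\in\gS_1$.

\begin{proposition}[The nonlinear response is trace-class]\label{prop:nl}
For every defect, $Q-Q_{1,V}\in\gS_1$. Its density $\rnl=\rho-\chi_0V$ satisfies $\int\rnl=\tr_0Q$.
\end{proposition}

The self-consistent equation can therefore be written
\begin{equation}\label{eq:A}
\boxed{AV=4\pi f,\qquad A=-\Delta-4\pi\chi_0,\qquad f=\rnl-\nu\in\cM_0.}
\end{equation}
The hermitian dielectric operator of \cite{CL} is $\widetilde\varepsilon=|\nabla|^{-1}A|\nabla|^{-1}$. The macroscopic permittivity $\eM\ge1$ is defined from its Bloch matrix by $k^T\eM k=\lim_{\eta\to0}|k|^2/[\widetilde\varepsilon^{-1}]_{00}(\eta k)$. The screened Coulomb kernel is
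$$\vM(x)=\frac1{2\pi^2}\int_{\R^3}\frac{e^{iq\cdot x}}{q^T\eM q}\,dq=\big(\det\eM\;x^T\eM^{-1}x\big)^{-1/2}.$$
Far from the defect, each cell sees an almost uniform field. Its response is as follows.

\begin{proposition}[Response to a uniform field]\label{prop:field}
There is a unique real $\theta\in(H^2_{\rm per})^3$ of mean zero such that $Y(x)=x+\theta(x)$ solves $AY=0$. For $k\in\R^3$, the operator $T(k)=Q_{1,k\cdot Y}$ is bounded, self-adjoint, periodic and off-diagonal. Its fibers are given for $n\le N<m$ by
\begin{equation}\label{eq:T}
\br{u_{m,q},T_q(k)u_{n,q}}=\frac{\br{u_{m,q},k\cdot\nabla u_{n,q}}}{(\varepsilon_{m,q}-\varepsilon_{n,q})^2}-\frac{\br{u_{m,q},(k\cdot\theta)u_{n,q}}}{\varepsilon_{m,q}-\varepsilon_{n,q}},
\end{equation}
and its density is $k\cdot\varrho$, where $\varrho=-\Delta\theta/4\pi$. If $k\neq0$, neither of the periodic functions $\chi_0(k\cdot x)$ and $k\cdot\varrho$ vanishes identically.
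\end{proposition}

The last assertion comes from a form of the acoustic sum rule of Pick, Cohen and Martin \cite{PCM}.

\section{Application to the ground state of a perturbed crystal}\label{sec:main}

For a measure or a function $\mu$, we denote by $|\mu|_R$ the total variation of $\mu$ on the cell $\Gamma+R$.

\begin{theorem}[The operator, the density and the field have the same size]\label{thm:equiv}
Let $0<p<2$ and let $\nu$ be a defect. If $p<1$, assume that $\sum_R|\nu|_R^p<\infty$. Then
$$Q\in\gS_p\iff\sum_{R\in\cR}|\rho|_R^p<\infty\iff\sum_{R\in\cR}|\nabla V|_R^p<\infty .$$
For $p\ge1$ these properties are also equivalent to $\rho\in L^p$. In particular, for every defect,
$$\boxed{Q\in\gS_1\iff\rho\in L^1(\R^3)\iff\nabla V\in L^1(\R^3).}$$
\end{theorem}

For an integer $\ell\ge0$, we say that a defect has \emph{order at least $\ell$} if
$$\fint_{r<|x|<2r}|V|=o(r^{-\ell})\qquad\text{as }r\to\infty .$$
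Every defect has order at least $0$. Its \emph{order} is the supremum of such $\ell$. Let $\cW_\ell$ be the space of real solutions of ${\rm div}(\eM\nabla W)=0$ on $\R^3\setminus\{0\}$ which are homogeneous of degree $-\ell-1$. It has dimension $2\ell+1$. Finally, let $\lambda_1^\pm(Q)\ge\lambda_2^\pm(Q)\ge\cdots$ be the positive eigenvalues of $\pm Q$, completed by zeros if necessary. The next theorem is the main result of the paper.

\begin{theorem}[Screened multipoles and eigenvalue asymptotics]\label{thm:main}
Let $\ell\ge0$, let $\nu\in\cM_\ell$ have order at least $\ell$, and set $p=3/(\ell+2)$. There is a unique $W_\ell\in\cW_\ell$ such that
\begin{equation}\label{eq:far}
\fint_{r<|x|<2r}|V-W_\ell|=o(r^{-\ell-1}),\qquad \fint_{r<|x|<2r}|\rho-\varrho\cdot\nabla W_\ell|=o(r^{-\ell-2}).
\end{equation}
Moreover
\begin{equation}\label{eq:weyl}
\boxed{\lim_{n\to\infty}n^{1/p}\lambda_n^\pm(Q)=\left(\frac1{48\pi^3}\int_{S^2}\int_{\Gamma^*}\tr\big|T_q(\nabla W_\ell(\sigma))\big|^p\,dq\,d\sigma\right)^{1/p}.}
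\end{equation}
This limit is positive unless $W_\ell=0$, that is, unless $\nu$ has order at least $\ell+1$. The first two multipoles are $W_0=-Z\vM$ and, when $Z=0$,
\begin{equation}\label{eq:dipole}
W_1=d\cdot\nabla\vM,\qquad d=\int Y\,d\nu-\int Y\rnl ,
\end{equation}
where both integrals converge absolutely.
\end{theorem}

Thus, if $\nu\in\cM_\ell$ has order exactly $\ell$, then $Q\in\gS_p$ if and only if $p>3/(\ell+2)$.

\begin{corollary}[Trace-class ground states]\label{cor:trace}
Assume that $\int\br x\log(2+|x|)\,d|\nu|<\infty$. Then $Q$ is trace-class if and only if $Z=0$ and $d=0$.
\end{corollary}

Theorem 2 of \cite{CL} follows from Theorem~\ref{thm:equiv} and the case $\ell=0$, which also show that the conjecture made there for isotropic hosts fails. The cases $\ell\ge1$ describe neutral defects.

Since $\rho$ is unique, $W_\ell$ is invariant under the common symmetries of $V_{\rm per}$ and $\nu$. A localized defect with $Z=0$ has therefore order at least $2$, $3$ or $4$ if these symmetries include, respectively, the inversion, the group of the tetrahedron or the group of the cube. Its eigenvalues are then $O(n^{-4/3})$, $O(n^{-5/3})$ or $O(n^{-2})$.

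\section{Defects of a given order}\label{sec:orders}

The following unique continuation property at infinity completes the classification.

\begin{theorem}[Infinite order]\label{thm:exp}
Assume that $\int e^{c_0|x|}\,d|\nu|<\infty$ for some $c_0>0$ and that $\nu$ has infinite order. Then there are $C,c>0$ such that
$$\|V\|_{L^2(\Gamma+R)}+|\rho|_R\le Ce^{-c|R|},\qquad\lambda_n^\pm(Q)\le Ce^{-cn^{1/3}}.$$
\end{theorem}

Our last result shows that every case of the classification occurs in every host.

\begin{theorem}[Defects of order at least $\ell$]\label{thm:strata}
Let $\ell\ge1$. The set $\Sigma_\ell$ of regular defects in $\cM_\ell$ of order at least $\ell$ is a real-analytic submanifold of $\cM_\ell$ of codimension $\ell^2$, and $\nu\mapsto W_\ell$ is an analytic submersion from $\Sigma_\ell$ to $\cW_\ell$. Every small element of $\cW_\ell$ is the multipole of some $\nu\in\Sigma_\ell\cap C_c^\infty(\R^3)$. There also exist nonzero exponentially decaying defects of infinite order.
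\end{theorem}

In particular, the regular neutral defects in $\cM_1$ with a trace-class $Q$ lie in a submanifold of codimension $3$ of $\Sigma_1$. Even a short-range external potential produces a non-trace-class state in general. Indeed, for $\nu=-t\Delta U/4\pi$ with $U\in C_c^\infty$, the proof gives $d=t\int U\varrho+O(t^2)$.

We do not know whether a nonzero \emph{compactly supported} defect can have infinite order.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}
We write $1_R$ for the indicator function of $\Gamma+R$ and $*$ for the convolution on $\cR$. The letter $K$ stands for a sequence $K_R=Ce^{-c|R|}$. The constants $C,c>0$ may change from line to line and may depend on the defect.

Fix a ball $\Omega$ centered at $0$ which contains the unit neighborhood of $\Gamma$ and all the cells touching $\Gamma$. For a function $U$ whose $L^2$ norms on cells grow at most polynomially, we introduce the local oscillation
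$$\omega_R(U)=\inf_{c\in\C}\|U-c\|_{L^2(\Omega+R)},$$
and we set $\omega=\omega(V)$. Since $V\in L^2+\cC'$, Poincar\'e's inequality gives $\omega\in\ell^2$. Let $c_R$ be the mean of $U$ on $\Gamma+R$, and let $w_R(x)=e^{\alpha\br{x-R}}$ with $\alpha>0$ small. Joining two cells along a segment, we get
$$\|U-c_R\|_{L^2(\Gamma+R')}\le C\sum_{|R''-R|\le|R'-R|+C}\omega_{R''}(U),$$
hence
\begin{equation}\label{eq:chain}
\|w_R^{-1}(U-c_R)\|_{L^2}\le(K*\omega(U))_R .
\end{equation}

The spectrum of $H+V$ is discrete in the gap. We may thus choose $\curv$ disjoint from the spectra of $H$ and $H+V$ and enclosing exactly their parts in $(-\infty,\eF)$. Then
$$Q=Q_V+\delta,\qquad Q_V=\frac1{2i\pi}\oint_\curv(G_V-G_0)\,dz .$$
With $\gamma=\gamma_0+Q$, the relation $\gamma-\gamma^2=\delta-\delta^2$ reads
\begin{equation}\label{eq:alg}
Q-Q^2=\gamma_0Q+Q\gamma_0+\delta-\delta^2 .
\end{equation}

We use the Kato-Seiler-Simon inequality $\|U(1-\Delta)^{-1}\|_{\gS_p}\le C\|U\|_{L^p}$ for $p\ge2$ \cite{Sim}, and the argument of Combes and Thomas \cite{CT}. For $|t|\le2$, the operator $w_R^{-t}Hw_R^t-H$ is of first order with coefficients $O(\alpha)$. For small $\alpha$, a Neumann series then bounds $(1-\Delta)w_R^{-t}G(z)w_R^t$ uniformly, so that
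\begin{equation}\label{eq:CT}
\|U\,w_R^{-t}G(z)w_R^t\|_{\gS_2}\le C\|U\|_{L^2}\qquad(|t|\le2).
\end{equation}
Here $G=G_0$ or $G_V$, and $z$ is in a neighborhood of $\curv$.

It follows that $\|1_R\gamma_01_{R'}\|\le K_{R-R'}$. The same argument applies to the Riesz projector $P$ on $\ker(H+V-\eF)$. Its range is spanned by finitely many vectors $Pu$ with $u$ compactly supported, hence $\|1_R\delta\|_{\gS_1}\le K_R$. Estimate \eqref{eq:CT} also gives $|\br{U_1,\chi_0U_2}|\le C\|w_RU_1\|_{L^2}\|w_R^{-1}U_2\|_{L^2}$. So $\chi_0$ is bounded on $L^2$ and $\|1_R\chi_01_{R'}\|\le K_{R-R'}$. It is real, symmetric and nonpositive, since for real $U$ the residue formula gives
\begin{equation}\label{eq:neg}
\br{U,\chi_0U}=-2\int_0^\infty\big\|e^{-t|H-\eF|/2}(1-\gamma_0)U\gamma_0e^{-t|H-\eF|/2}\big\|_{\gS_2}^2\,dt .
\end{equation}
If $\eF\notin\sigma(H+V)$, the polarizability $\chi_V$ of $H+V$ has the same properties.

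\begin{lemma}[Locality]\label{lem:local}
We have
\begin{align}
\|1_RQ_{1,U}w_R\|_{\gS_1}&\le(K*\omega(U))_R,\label{eq:loc1}\\
\|1_R(Q-Q_{1,V})\|_{\gS_1}&\le K_R+(K*\omega^2)_R .\label{eq:loc2}
\end{align}
In particular $|\rho|_R\le\|1_RQ\|_{\gS_1}\le K_R+(K*\omega)_R$.
\end{lemma}

\begin{proof}
Let $w=w_R$. In $Q_{1,U}$ we may replace $U$ by $U'=U-c_R$, and
$$1_RG_0U'G_0w=(1_Rw^2\cdot w^{-2}G_0w^2)\,(w^{-1}U'\cdot w^{-1}G_0w).$$
Now \eqref{eq:loc1} follows from \eqref{eq:CT} and \eqref{eq:chain}.

Take next $U=V$. As $V\in L^2+L^6$, we have $c_R\to0$. For all but finitely many $R$, the resolvent $G'=G_0(z-c_R)$ therefore satisfies \eqref{eq:CT} on $\curv$. We expand around it:
$$G_V=G'+G'U'G'+G'U'G'U'G_V .$$
After a shift of the contour, the first two terms integrate to $\gamma_0$ and $Q_{1,V}$. The last one, multiplied by $1_R$, equals
$$(1_RG'w^2)\,(w^{-1}U'\cdot w^{-1}G'w)\,(w^{-1}U'G_V).$$
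Its trace norm is at most $C(K*\omega)_R^2\le(K*\omega^2)_R$. For the remaining $R$, the same expansion with $0$ in place of $c_R$ gives a finite bound. Adding $\delta$ yields \eqref{eq:loc2}.
\end{proof}

Let $s_n(X)$ be the singular values of $X$, and let $n(s;X)$ be the number of them which exceed $s$.

\begin{lemma}[Counting singular values]\label{lem:count}
For every small $\alpha>0$, we have $s_n(e^{-\alpha\br x}\gamma_0)\le Ce^{-cn^{1/3}}$. If $X$ is bounded, $\|1_RX\|_{\gS_2}\le t_R$ and $0<r\le1$, then
\begin{equation}\label{eq:count}
n(s;\gamma_0X)\le C_r\sum_R\min\big((t_R/s)^r,(t_R/s)^2\big).
\end{equation}
Let $0<p<2$. If $t\in\ell^p$, then $\gamma_0X\in\gS_p$. If $\#\{t_R>s\}=o(s^{-p})$ as $s\to0$, then $n(s;\gamma_0X)=o(s^{-p})$.
\end{lemma}

\begin{proof}
Let $w=w_0$, $z\in\curv$ and $j\ge1$. The operator $w^{-1}G_0(z)^j$ is a product of $j$ factors $w^{-1/j}\cdot w^{-t}G_0w^t$ with $0\le t<1$. By \eqref{eq:CT}, each has $\gS_2$ norm at most $Cj^{3/2}$. Since $\|(z-H)^j\gamma_0\|\le C^j$, H\"older's inequality gives $\|w^{-1}\gamma_0\|_{\gS_{2/j}}\le(Cj^{3/2})^j$. Hence $s_n(w^{-1}\gamma_0)\le(Cj^{3/2}n^{-1/2})^j$, and we take $j\approx cn^{1/3}$.

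In particular $\|\gamma_01_R\|_{\gS_r}\le C_r$. We split $\gamma_0X=\sum_R\gamma_01_RX$ according to whether $t_R>s$ or not. Since $\|\cdot\|_{\gS_r}^r$ is subadditive, the first part satisfies $\|\cdot\|_{\gS_r}^r\le C_r\sum_{t_R>s}t_R^r$. The second satisfies $\|\cdot\|_{\gS_2}^2\le\sum_{t_R\le s}t_R^2$. This proves \eqref{eq:count}. For the last two assertions we take $r<p$. The first follows by integrating against $s^{p-1}ds$, and the second from the layer cake formula and dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nl}}
Since $\omega\in\ell^2$, we can sum \eqref{eq:loc2} over $R$. As $Q_{1,V}$ is off-diagonal, $\tr(Q-Q_{1,V})=\tr_0Q$.\qed

\subsection{Proof of Proposition \ref{prop:field}}
The fibers $A_q:H^2_{\rm per}\to L^2_{\rm per}$ of $A$ are real-analytic in $q$, because the blocks of $\chi_0$ decay exponentially. By \eqref{eq:neg}, $A_q\ge(-i\nabla+q)^2$. Hence $A_q$ is invertible for $q\notin\cR^*$. Since $\chi_01=0$, the kernel of $A_0$ consists of the constants.

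Let $P_0$ be the projector on functions of mean zero. For small $q$, let $B_q$ be the inverse of $P_0A_qP_0$ on the range of $P_0$, extended by zero, and let $\varphi_q=1-B_qA_q1$. Then $\varphi_q$ has mean one and $A_q\varphi_q$ is a constant $a(q)$. The Schur complement formula reads
\begin{equation}\label{eq:schur}
A_q^{-1}=B_q+\frac{|\varphi_q\rangle\langle\varphi_q|}{|\Gamma|\,a(q)} .
\end{equation}
Here $B_q$, $\varphi_q\in H^2_{\rm per}$ and $a(q)$ are analytic. We have $a(0)=0$ and $a(q)=|\Gamma|^{-1}\br{\varphi_q,A_q\varphi_q}\ge|q|^2$. Since $[\widetilde\varepsilon^{-1}]_{00}(q)=|q|^2/a(q)$, we obtain
$$a(q)=q^T\eM q+O(|q|^3).$$
As $A$ is real, $\varphi_{-q}=\overline{\varphi_q}$ and $a$ is even. Thus $\varphi_q=1+iq\cdot\theta+O(|q|^2)$ with $\theta$ real and of mean zero. Differentiating $A(e^{iq\cdot x}\varphi_q)=a(q)e^{iq\cdot x}$ at $q=0$ gives $AY=0$, that is, $\chi_0Y=\varrho$. Uniqueness follows from $\ker A_0=\C$.

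Let $\partial=k\cdot\nabla$. Since $[k\cdot x,G_0]=G_0\partial G_0$, we have
$$T(k)=\frac1{2i\pi}\oint_\curv\big(G_0^2\,\partial\,G_0+G_0\,(k\cdot\theta)\,G_0\big)\,dz .$$
The stated properties of $T(k)$ and \eqref{eq:T} follow by computing residues. The first term alone gives
$$\chi_0(k\cdot x)=2\,{\rm Re}\fint_{\Gamma^*}\sum_{n\le N}\overline{u_{n,q}}\,v_{n,q}\,dq,\qquad v_{n,q}=(H_q-\varepsilon_{n,q})^{-2}(1-\gamma_0)_q\,\partial u_{n,q}.$$
For $u,v\in H^2_{\rm per}$ we have $\int_\Gamma V_{\rm per}\,\partial(\overline uv)=\br{\partial u,H_qv}+\br{H_qu,\partial v}$, because the kinetic terms cancel. Therefore
$$\int_\Gamma V_{\rm per}\,\partial\big(\chi_0(k\cdot x)\big)=\fint_{\Gamma^*}2\sum_{n\le N<m}\frac{|\br{u_{m,q},\partial u_{n,q}}|^2}{\varepsilon_{m,q}-\varepsilon_{n,q}}\,dq .$$
By second order perturbation theory, the integrand is $N|k|^2-(k\cdot\nabla_q)^2\sum_{n\le N}\varepsilon_{n,q}$. The last sum is smooth and periodic, so the integral equals $N|k|^2$. Hence $\chi_0(k\cdot x)\ne0$ for $k\neq0$. If $k\cdot\varrho=0$, then $k\cdot\theta=0$ and $\chi_0(k\cdot x)=k\cdot\varrho=0$, so $k=0$.\qed

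\subsection{Proof of Theorem \ref{thm:equiv}}
We use the following absorption principle. Suppose that a bounded sequence satisfies $0\le\omega\le g+\kappa*\omega$, where $g,\kappa\ge0$, $\kappa$ decays exponentially and $\|\kappa\|_{\ell^1}<1$. Then $\omega\le K*g$. Indeed we can iterate the inequality, and $\sum_Re^{c|R|}\kappa_R<1$ for small $c$.

\subsubsection*{Step 1: pointwise comparisons}
We claim that, as sequences on $\cR$,
\begin{gather}
\omega\le K+K*(|\rho|+|\nu|),\label{eq:c1}\\
\omega\le K+K*(|\nabla V|+|\nu|),\qquad|\rho|+|\nabla V|\le K+K*(\omega+|\nu|).\label{eq:c2}
\end{gather}
Let $\zeta_L=L^{-3}\zeta(\cdot/L)$, where $\zeta$ is a smooth radial probability density supported in the unit ball. By Newton's theorem,
\begin{equation}\label{eq:newton}
V=V\star\zeta_L+(\rho-\nu)\star k_L,
\end{equation}
where $k_L$ is supported in $\{|x|\le L\}$, $\|k_L\|_{L^2}=CL^{1/2}$ and $\nabla k_L\in L^1$. On $\Gamma+R$ we have $|\nabla(V\star\zeta_1)|\le C\omega_R$. Together with Lemma~\ref{lem:local}, this proves the second bound in \eqref{eq:c2}. For $L\le1$, \eqref{eq:newton} gives
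$$\omega\le C_LK*|\nabla V|+L^{1/2}K*(|\rho|+|\nu|).$$
We insert $|\rho|\le K+K*\omega$ and absorb for small $L$. This proves the first bound in \eqref{eq:c2}.

For \eqref{eq:c1} we take $L$ large and $U=V\star\zeta_1\star\zeta_L$. Kernels which depend on $L$ are written $K^L$. By \eqref{eq:newton}, $\omega(V-U)\le K^L*(|\rho|+|\nu|)$. Let $b_R=\sup_{\Omega+R}|\nabla^2U|$. Putting one derivative on $\zeta_L$, we get $b\le j_L*\omega$, where $j_L$ has finite support and $\|j_L\|_{\ell^1}\le C/L$. For $k=\nabla U(R)$, we have
$$\omega_{R'}(U-k\cdot x)\le C\sum_{|R''-R|\le|R'-R|+C}b_{R''}.$$
Proposition~\ref{prop:field} and \eqref{eq:loc1} then give
$$c|\nabla U(R)|\le|\chi_0(k\cdot x)|_R\le|\chi_0U|_R+(K*b)_R .$$
Now $\omega_R(U)\le C|\nabla U(R)|+Cb_R$ and $\chi_0U=\rho-\rnl-\chi_0(V-U)$. Using Lemma~\ref{lem:local}, we arrive at
$$\omega\le K^L*(|\rho|+|\nu|)+K+K*\omega^2+K*j_L*\omega .$$
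Since $\omega_R\to0$, we have $\omega^2\le L^{-1}\omega+K^L$. Absorption for large $L$ proves \eqref{eq:c1}.

Convolution by $K$ is bounded on every $\ell^p$, $p>0$. So the two summability conditions of the theorem are both equivalent to $\omega\in\ell^p$. If $\omega\in\ell^p$, then $\gamma_0Q\in\gS_p$ by Lemmas \ref{lem:local} and \ref{lem:count}. By \eqref{eq:alg} we get $Q-Q^2\in\gS_p$, and $Q\in\gS_p$ since $Q$ is compact.

\subsubsection*{Step 2: the converse for $p\ge1$}
By \eqref{eq:alg}, $Q=\gamma Q+Q\gamma_0+\delta-\delta^2$. The operators $\gamma$, $\gamma_0$ and $\delta$ map $L^2$ to $H^2$. For bounded $U$ of compact support, the Kato-Seiler-Simon inequality thus gives $|\tr(UQ)|\le C(1+\|Q\|_{\gS_p})\|U\|_{L^{p'}}$. Hence $Q\in\gS_p$ implies $\rho\in L^p$, which implies $\sum_R|\rho|_R^p<\infty$.

\subsubsection*{Step 3: the converse for $p<1$}
Let $Q\in\gS_p$. By induction on the dyadic interval containing $p$, we may assume that $\omega\in\ell^{2p}$. Then $\sum_R|\rnl|_R^p<\infty$ and $\gamma_0(Q-Q_{1,V})\in\gS_p$, by Lemmas \ref{lem:local} and \ref{lem:count}. Hence $Q_{1,V}=\gamma_0Q_{1,V}+Q_{1,V}\gamma_0$ is in $\gS_p$. Interpolation between $\gS_{p/2}$ and the operator norm gives $\|1_R\gamma_01_{R'}\|_{\gS_p}\le K_{R-R'}$. The same identity and \eqref{eq:loc1} therefore yield
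$$\|1_RQ_{1,V}1_{R'}\|_{\gS_p}^p\le K_{R-R'}(K*\omega^p)_R .$$
We now pass to a sparse sublattice, as is done for Toeplitz operators \cite{Lue}. For an integer $L$ and a coset $S$ of $L\cR$ in $\cR$, the operator $\sum_{R,R'\in S}e^{-\eta|R|/p}1_RQ_{1,V}1_{R'}$ has $\gS_p$ quasi-norm at most $\|Q_{1,V}\|_{\gS_p}$. We subtract its off-diagonal blocks and sum over the cosets. This gives, uniformly in small $\eta>0$,
$$\sum_Re^{-\eta|R|}|\chi_0V|_R^p\le L^3\|Q_{1,V}\|_{\gS_p}^p+Ce^{-cL}\sum_Re^{-\eta|R|}\omega_R^p .$$
By \eqref{eq:c1}, the last sum, which is finite, is at most $C+C\sum_Re^{-\eta|R|}|\chi_0V|_R^p$. We take $L$ large and let $\eta\to0$ to obtain $\omega\in\ell^p$.\qed

\subsection{Multipoles for the linear equation}
In this subsection $f$ is any element of $\cM_0$. Its Bloch transform $f_q=\sum_Re^{-iq\cdot(x+R)}f(\cdot+R)$ is a periodic measure, hence belongs to $H^{-2}_{\rm per}$. By duality, $A_q^{-1}$ and $B_q$ map $H^{-2}_{\rm per}$ to $L^2_{\rm per}$. We set
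$$\cG f=4\pi\fint_{\Gamma^*}e^{iq\cdot x}A_q^{-1}f_q\,dq,\qquad\Phi(q)=\br{\varphi_q,f_q}=\int e^{-iq\cdot y}\,\overline{\varphi_q(y)}\,df(y).$$
The first integral converges in $L^2_{\rm loc}$ by \eqref{eq:schur}. Any $V\in L^2+\cC'$ has a Bloch transform in $L^1(\Gamma^*;L^2_{\rm per})$, since $\widehat V\in L^2+|\cdot|^{-1}L^2$. Hence \eqref{eq:A} implies $A_qV_q=4\pi f_q$ almost everywhere, that is, $V=\cG f$.

Every homogeneous polynomial can be written uniquely as $h+(q^T\eM q)S$, with $h$ harmonic in the variable $\eM^{1/2}q$. If $f\in\cM_m$, then $\Phi$ is $C^m$ near $0$. By induction on the degree, there are unique harmonic polynomials $h_j$, homogeneous of degree $j$, and a unique polynomial $S$ of degree at most $m-2$, such that
\begin{equation}\label{eq:fischer}
\Phi=h_0+\dots+h_m+aS+o(|q|^m).
\end{equation}
Each $h_j$ depends linearly and continuously on $f\in\cM_j$. Since $\Phi(-q)=\overline{\Phi(q)}$, the polynomial $i^jh_j$ is real. The map $h_j\mapsto h_j(-i\nabla)\vM$ is a bijection from such polynomials onto $\cW_j$. Indeed the dimensions agree, and $h_j/(q^T\eM q)$ is a polynomial only if $h_j=0$. We use the convention $\nabla W(0)=0$ for $W\in\cW_j$.

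Let $\gw$ be the space of sequences with $\#\{|t_R|>s\}=o(s^{-3/2})$ as $s\to0$. It is the closure of the finitely supported sequences in the Banach space $\ell^{3/2,\infty}$. It contains $\ell^1$ and the sequences which are $o(|R|^{-2})$, and it is stable under convolution by $K$. Its elements satisfy $\sum_{r<|R|<2r}|t_R|=o(r)$.

\begin{lemma}[Far field of $\cG f$]\label{lem:linear}\
\begin{enumerate}
\item For $f\in\cM_0$, we have $\omega(\cG f)\le C\br\cdot^{-2}*|f|$.
\item If $m\le s<m+\frac32$, $f\in\cM_s$ and $h_0=\dots=h_m=0$, then $\|\br\cdot^s\omega(\cG f)\|_{\ell^2}\le C\|f\|_{\cM_s}$.
\item Let $f\in\cM_\ell$ with $h_j=0$ for $j<\ell$, and let $W=h_\ell(-i\nabla)\vM$. Then the sequence $\br R^\ell\omega_R(\cG f-\nabla W(R)\cdot Y)$ is in $\gw$, and $\fint_{r<|x|<2r}|\cG f-W|=o(r^{-\ell-1})$.
\item If $\int\br x\log(2+|x|)\,d|f|<\infty$ and $h_0=h_1=0$, then $\omega(\cG f)\in\ell^1$.
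\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be a smooth cutoff with small support, equal to $1$ near $0$. By \eqref{eq:schur}, $\cG f=V^{\rm r}+V^{\rm s}$ with
$$V^{\rm s}(R+z)=\int e^{iq\cdot R}\,\Phi(q)\,b(q,z)\,dq,\qquad b(q,z)=\frac{\xi(q)}{2\pi^2a(q)}\,e^{iq\cdot z}\varphi_q(z).$$
The map $f\mapsto V^{\rm r}$ has smooth Bloch fibers. Hence $\|V^{\rm r}\|_{L^2(\Omega+R)}\le C_j(\br\cdot^{-j}*|f|)_R$ for all $j$, and this term satisfies all the required remainder bounds.

Let $\xi_1$ be another cutoff, equal to $1$ on the support of $\xi$, and write $\xi_1\Phi=\int e^{-iq\cdot y}F(y)\,dy$. Since $q\mapsto\varphi_q\in L^\infty$ is smooth, $|F|\le C_j\br\cdot^{-j}\star|f|$ for all $j$. So the moments of $F$ are bounded by those of $f$.

We say that a compactly supported function is a symbol of order $j$ if its derivatives $\partial^\beta$ are $O(|q|^{j-|\beta|})$ off the origin. For $j>-3$, a dyadic decomposition shows that its Fourier transform is $O(\br x^{-3-j})$. We regard $b(q,\cdot)$ as an element of $L^2(\Omega)/\C$. Then
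$$b=\frac{\xi(q)\,iq\cdot Y}{2\pi^2\,q^T\eM q}+\text{a symbol of order }0 .$$
Thus $g(x)=\int e^{iq\cdot x}b\,dq$ satisfies $\|\partial^\beta g(x)\|\le C_\beta\br x^{-2-|\beta|}$. The class of $V^{\rm s}(R+\cdot)$ is $(g\star F)(R)$, which proves (1).

Assume that $f\in\cM_m$, and let $\Phi_m$ be the Taylor polynomial of degree $m$ of $\Phi$. Expanding $g(x-y)$ in $y$ gives
$$g\star F=P_m+\int E_m(\cdot,y)F(y)\,dy,\qquad P_m(x)=\int e^{iq\cdot x}\,\Phi_m\,b\,dq,$$
where
\begin{equation}\label{eq:E}
\|E_m(x,y)\|\le C\begin{cases}|y|^{m+1}\br x^{-m-3}&\text{if }|y|\le\br x/2,\\ \br{x-y}^{-2}+|y|^m\br x^{-m-2}&\text{otherwise.}\end{cases}
\end{equation}
Suppose that $h_j=0$ for $j<m$. Then $\Phi_m-h_m-aS$ is analytic and $O(|q|^{m+1})$, while $aSb$ is smooth. Hence $\Phi_mb$ is the sum of $\xi h_m\,iq\cdot Y/(2\pi^2q^T\eM q)$, a smooth function and a symbol of order $m$. Removing $\xi$ from the first term changes its Fourier transform by a function which decays rapidly at infinity. With $W=h_m(-i\nabla)\vM$, we get
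\begin{equation}\label{eq:P}
\|P_m(R)-\nabla W(R)\cdot Y\|\le C\|f\|_{\cM_m}\br R^{-m-3}.
\end{equation}

If $m\le s<m+\frac32$, then $\br\cdot^{s-m-3}\in\ell^2$, and \eqref{eq:E} gives $\|\br\cdot^sE_m(\cdot,y)\|_{\ell^2}\le C\br y^s$. This proves (2). Similarly $\|E_1(\cdot,y)\|_{\ell^1}\le C\br y\log(2+|y|)$, which proves (4).

For (3) we take $m=\ell$. By \eqref{eq:E} and dominated convergence,
$$\br R^\ell\int\|E_\ell(R,y)\|\,|F(y)|\,dy\le o(|R|^{-2})+C\int_{|y|>\br R/2}\br{R-y}^{-2}|y|^\ell|F(y)|\,dy .$$
In the last integral, the region $|y|\le L$ contributes a finitely supported sequence. The region $|y|>L$ contributes a sequence of $\ell^{3/2,\infty}$ norm at most $C\int_{|y|>L}|y|^\ell|F|$. So this integral defines an element of $\gw$. Since $Y(R+\cdot)=Y+R$, the first assertion of (3) follows.

Finally we repeat the computation in $L^2(\Omega)$, where $b=\xi/(2\pi^2q^T\eM q)$ up to a symbol of order $-1$. Then \eqref{eq:E} and \eqref{eq:P} hold with one power of decay less, and with $W(R)$ in place of $\nabla W(R)\cdot Y$. The sum of the errors over $r<|R|<2r$ is $o(r^{2-\ell})$, which is the second assertion.
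\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:trace}}\label{sec:proofmain}
We return to $f=\rnl-\nu$ and $V=\cG f$.

\subsubsection*{Step 1: moments of the nonlinear term}
We claim that
\begin{equation}\label{eq:mom}
f\in\cM_\ell,\qquad h_j=0\ \text{ for }j<\ell,\qquad\br\cdot^\ell\omega\in\ell^2 .
\end{equation}
This is already known for $\ell=0$, so let $\ell\ge1$. By \eqref{eq:loc2},
\begin{equation}\label{eq:double}
\br\cdot^s\omega\in\ell^2\ \Longrightarrow\ \sum_R\br R^{2s}\|1_R(Q-Q_{1,V})\|_{\gS_1}<\infty\ \Longrightarrow\ \rnl\in\cM_{2s}.
\end{equation}
To start the iteration, let $\mu_R=\min(\br R,\tau)^{1/4}$ with $\tau\ge1$. We have $\mu_R\le C\br{R-R'}^{1/4}\mu_{R'}$ and $\br\cdot^{-7/4}\in\ell^2$. Lemma~\ref{lem:linear}(1) and \eqref{eq:loc2} thus give, uniformly in $\tau$,
$$\|\mu\omega\|_{\ell^2}\le C+C\|\mu\omega^2\|_{\ell^1}\le C_L+C\|1_{|R|>L}\,\omega\|_{\ell^2}\|\mu\omega\|_{\ell^2}.$$
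We take $L$ large and let $\tau\to\infty$. This gives $\br\cdot^{1/4}\omega\in\ell^2$, hence $f\in\cM_{1/2}$.

If $j<\ell$, $f\in\cM_j$ and $h_0=\dots=h_{j-1}=0$, then $h_j=0$ by Lemma~\ref{lem:linear}(3), because the order is at least $j+1$. In particular $h_0=0$. Lemma~\ref{lem:linear}(2) with $(m,s)=(0,\frac12)$ and \eqref{eq:double} then give $f\in\cM_1$. If $f\in\cM_j$ with $1\le j<\ell$, the choice $(m,s)=(j,j)$ gives $\rnl\in\cM_{2j}$, so $f\in\cM_{j+1}$. Finally $(m,s)=(\ell-1,\ell)$ completes the proof of \eqref{eq:mom}.

We set $W_\ell=h_\ell(-i\nabla)\vM$. The first part of \eqref{eq:far} is Lemma~\ref{lem:linear}(3), and it determines $W_\ell$. We have $h_0=\int df=-Z$ by Proposition~\ref{prop:nl}. If $Z=0$ and $\nu\in\cM_1$, then $h_1=-iq\cdot\int Y\,df=iq\cdot d$, which proves \eqref{eq:dipole}.

\subsubsection*{Step 2: the local form of $Q$}
Let $F=\nabla W_\ell$ and $t_R=\|1_R(Q-T(F(R)))\|_{\gS_1}$. With $e_R=\omega_R(V-F(R)\cdot Y)$, we have
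$$\omega_{R'}(V-F(R)\cdot Y)\le e_{R'}+C|F(R')-F(R)|.$$
Applying \eqref{eq:loc1} to $U=V-F(R)\cdot Y$ gives
$$t_R\le\|1_R(Q-Q_{1,V})\|_{\gS_1}+(K*e)_R+C\br R^{-\ell-3}.$$
By \eqref{eq:mom}, \eqref{eq:double} and Lemma~\ref{lem:linear}(3), we conclude that $\br\cdot^\ell t\in\gw$. Since $|\rho-\varrho\cdot F(R)|_R\le t_R$, this proves the second part of \eqref{eq:far}. Next, for fixed $\eta>0$ and $h\to0$,
$$\#\{t_R>h^{\ell+2}\}\le\#\{|R|\le\eta/h\}+\#\{\br R^\ell t_R>\eta^\ell h^2\}\le C\eta^3h^{-3}+o(h^{-3}).$$
Thus $\#\{t_R>s\}=o(s^{-p})$.

For a vector field $E$ and $h>0$, define
$$X_h[E]=\sum_R\big(\gamma_0\,1_R\,T(E(hR))+T(E(hR))\,1_R\,\gamma_0\big).$$
By \eqref{eq:alg} and Lemma~\ref{lem:count},
\begin{equation}\label{eq:reduce}
n\big(s;Q-Q^2-X_1[F]\big)=o(s^{-p}).
\end{equation}

\subsubsection*{Step 3: the semiclassical limit}
Let $n_\pm(s;X)$ be the number of eigenvalues of $\pm X$ above $s$, and let
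$$I(s;E)=\frac1{2(2\pi)^3}\int_{\R^3}\int_{\Gamma^*}n\big(s;T_q(E(x))\big)\,dq\,dx .$$
Assume first that $E\in C_c^\infty$. We have $\|1_R\gamma_01_{R'}\|\le K_{R-R'}$ and, by \eqref{eq:loc1}, $\|1_RT(k)1_{R'}\|_{\gS_1}\le|k|K_{R-R'}$. For $j\ge2$ we expand $\tr X_h[E]^j$ as a sum over closed paths in $\cR$. In a path starting at $R$, we replace each $E(hR')$ by $E(hR)$. The total error is $O(h^{-2})$, because $\sum_R|E(h(R+D))-E(hR)|\le Ch^{-2}|D|$ for $D\in\cR$. Using $\gamma_0T+T\gamma_0=T$ and $|\Gamma||\Gamma^*|=(2\pi)^3$, we obtain
$$h^3\tr X_h[E]^j=h^3\sum_R\tr\big(1_RT(E(hR))^j\big)+O(h)\longrightarrow\frac1{(2\pi)^3}\iint\tr T_q(E(x))^j\,dq\,dx .$$
The measures $h^3\sum_\lambda\lambda^2\delta_\lambda$, where $\lambda$ runs over the eigenvalues of $X_h[E]$, have uniformly bounded supports. Their moments converge, so they converge weakly. The spectrum of the off-diagonal operator $T_q$ is symmetric. Hence $h^3n_\pm(s;X_h[E])\to I(s;E)$ at every continuity point $s>0$ of $I(\cdot;E)$.

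Now let $E$ be the product of $F$ and a cutoff in $C_c^\infty(\R^3\setminus\{0\};[0,1])$ which equals $1$ for $\tau\le|x|\le1/\tau$. Fix $0<r<\min(p,1)$. By \eqref{eq:count}, for all $\eta>0$ and small $h$,
$$h^3\,n\big(\eta;X_h[F-E]\big)\le C_\eta\big(\tau^{3-(\ell+2)r}+\tau^{2\ell+1}\big).$$
We apply Weyl's inequalities and let successively $h$, $\tau$ and $\eta$ tend to zero. This gives $h^3n_\pm(1;X_h[F])\to I(1;F)$, since in polar coordinates
$$I(s;F)=\frac{s^{-p}}{48\pi^3}\int_{S^2}\int_{\Gamma^*}\tr|T_q(F(\sigma))|^p\,dq\,d\sigma .$$
This is finite because $T_q$ has rank at most $2N$. By homogeneity $X_h[F]=h^{-\ell-2}X_1[F]$, so $s^pn_\pm(s;X_1[F])\to I(1;F)$ as $s\to0$. By \eqref{eq:reduce} and Weyl's inequalities, the same limit holds for $Q-Q^2$. It holds for $Q$ as well, since $Q$ is compact and $\lambda-\lambda^2\sim\lambda$ near $0$. This is \eqref{eq:weyl}. By Proposition~\ref{prop:field}, $T(k)\ne0$ for $k\ne0$, so the limit vanishes only if $W_\ell=0$. Theorem~\ref{thm:main} is proved.

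We turn to Corollary~\ref{cor:trace}. If $Q\in\gS_1$, then \eqref{eq:weyl} for $\ell=0$ and then for $\ell=1$ forces $Z=0$ and $d=0$. Conversely, if $Z=0$, then $\rnl\in\cM_2$ by \eqref{eq:mom} and \eqref{eq:double}. If also $d=0$, Lemma~\ref{lem:linear}(4) gives $\omega\in\ell^1$, and $Q\in\gS_1$ by Lemma~\ref{lem:local}.\qed

\subsection{Proof of Theorem \ref{thm:exp}}
The quadratic bound \eqref{eq:loc2} doubles the number of moments under control. We show that inverting $A$ at most doubles their length scale, and then we iterate.

By \eqref{eq:mom}, $f$ has all its moments and all the $h_j$ vanish. By \eqref{eq:fischer}, $\psi=\Phi/a$ is $C^{m-2}$ near $0$ for every $m$, hence smooth. Consider the $\cR^*$-periodic functions
$$\widetilde f(q)=\sum_Re^{-iq\cdot R}f(R+\cdot)|_\Gamma,\qquad\widetilde V(q)=\sum_Re^{-iq\cdot R}V(R+\cdot)|_\Gamma,$$
with values in the measures on $\Gamma$ and in $L^2(\Gamma)$ respectively. Away from $\cR^*$, $\widetilde V$ is the image of $\widetilde f$ by an analytic family of bounded operators. Near $0$ the same is true of $\Phi$ and, by \eqref{eq:schur}, of $\widetilde V-4\pi|\Gamma|^{-1}\psi(q)e^{iq\cdot x}\varphi_q$. In particular $\widetilde V$ is smooth.

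In the rest of the proof we use dual linear coordinates for $q$ and $R$ in which $a(q)=|q|^2+O(|q|^3)$. For a smooth function $u$ on an open set, let
$$[u]_{n,\Lambda}=\max_{0\le j\le n}\Lambda^{-j}\sup\|\nabla^ju\|,$$
where $\|\nabla^ju\|$ is the norm of a $j$-linear map. Constants below do not depend on $n\ge4$ or $\Lambda\ge n$. We need three rules.

\smallskip\noindent\emph{(a) Products.} If $\|\nabla^jv\|\le C(Cn)^j$ for $j\le n$, then $[vu]_{n,\Lambda+Cn}\le C[u]_{n,\Lambda}$ by the Leibniz formula. This applies to analytic $v$ on compact sets. It also applies to suitable cutoffs $\xi_n$, equal to $1$ on a fixed ball and supported in a fixed larger ball \cite[Theorem 1.4.2]{Hor}.

\smallskip\noindent\emph{(b) Compositions.} If $\|\nabla^j\kappa\|\le\frac54\,j!\,C^{j-1}$ for all $j\ge1$, then $[u\circ\kappa]_{n,\frac54\Lambda+Cn}\le[u]_{n,\Lambda}$. Indeed, the formula of Fa\`a di Bruno bounds $\|\nabla^j(u\circ\kappa)\|$ by
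$$[u]_{n,\Lambda}\sum_{i=1}^j\binom{j-1}{i-1}\frac{j!}{i!}\big(\tfrac54\Lambda\big)^iC^{j-i}\le[u]_{n,\Lambda}\big(\tfrac54\Lambda+Cj\big)^j .$$

\smallskip\noindent\emph{(c) Division.} If $u$ is smooth and supported in the unit ball, then
$$[u]_{n-4,\Lambda}\le C\Lambda^5\,\big[|q|^2u\big]_{n,\Lambda}.$$
To see this, let $v=\widehat u$. For integers $j\ge2$ we have the classical Carleman inequality
$$\||x|^{j-2}v\|_{L^2}\le\tfrac43\||x|^j\Delta v\|_{L^2}.$$
Indeed, with $t=\log|x|$, the operator $|x|^2\Delta$ acts on spherical harmonics of degree $l$ as $(\partial_t-l)(\partial_t+l+1)$. After conjugation by $e^{(j-1/2)t}$, its symbol has modulus at least $\frac32\cdot\frac12$. Next, the identity $|x|^{2j}=(2j+1)\fint_{S^2}(\sigma\cdot x)^{2j}d\sigma$ and Plancherel's formula give $\||x|^j\Delta v\|_{L^2}\le C\sqrt n\,\Lambda^j[|q|^2u]_{n,\Lambda}$ for $j\le n$. We conclude with $\|\nabla^ju\|\le C\|(1+|x|^2)|x|^jv\|_{L^2}$.

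\smallskip
Write $a(q)=q^TM(q)q$ with $M$ analytic and symmetric and $M(0)=1$. Then $\kappa(q)=M(q)^{1/2}q$ satisfies $a=|\kappa|^2$ and $\kappa'(0)=1$. So (b) applies to $\kappa$ and $\kappa^{-1}$ near $0$. The function $u=\xi_n\,(\psi\circ\kappa^{-1})$ satisfies $|q|^2u=\xi_n\,(\Phi\circ\kappa^{-1})$. We bound $|q|^2u$ by (a) and (b), then $u$ by (c), then $\psi=u\circ\kappa$ near $0$ by (b), and finally $\widetilde V$ by (a). The scale $\Lambda$ becomes $\frac{25}{16}\Lambda+Cn$ in this process. Hence there is $C_0$ such that, on the whole of $\R^3$,
\begin{equation}\label{eq:tame}
[\widetilde V]_{n-4,2\Lambda}\le C\Lambda^5[\widetilde f]_{n,\Lambda}\qquad\text{for }\Lambda\ge C_0n .
\end{equation}

Let $\mu_R=\max(1,|R|/\Lambda)$. Differentiating the series for $\widetilde f$, and integrating by parts in the Fourier coefficients of $\widetilde V$, we get
$$[\widetilde f]_{n,\Lambda}\le\sum_R\mu_R^n|f|_R,\qquad\mu_R^m\|V\|_{L^2(\Gamma+R)}\le[\widetilde V]_{m,\Lambda}.$$
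By \eqref{eq:loc2} and the assumption on $\nu$, we have $|f|\le K+K*\omega^2$. Also $\mu_R^n\le e^{|R-R'|/C_0}\mu_{R'}^n$ when $\Lambda\ge C_0n$. We increase $C_0$ if necessary and take $n=2m-4$. Since $\sum_R\mu_R^{-4}\le C\Lambda^3$, we obtain
$$[\widetilde f]_{n,\Lambda}\le C+C\sum_R\mu_R^{2m-4}\|V\|^2_{L^2(\Gamma+R)}\le C+C\Lambda^3[\widetilde V]_{m,\Lambda}^2 .$$
With \eqref{eq:tame}, this gives
$$[\widetilde V]_{2m-8,2\Lambda}\le C\Lambda^8\big(1+[\widetilde V]_{m,\Lambda}\big)^2 .$$
Let $m_j=8+2^j$, $\Lambda_j=14C_02^j$ and $y_j=\log(1+[\widetilde V]_{m_j,\Lambda_j})$. Then $y_0<\infty$ and $y_{j+1}\le2y_j+C(j+1)$, so $y_j\le C_12^j$. For $|R|\ge e^{C_1+1}\Lambda_j$ we deduce $\|V\|_{L^2(\Gamma+R)}\le e^{-2^j}$. Taking the largest such $j$ proves that $V$ decays exponentially.

By Lemma~\ref{lem:local}, $|\rho|_R\le\|1_RQ\|_{\gS_1}\le K_R$. Hence $e^{\alpha\br x}Q$ is bounded for small $\alpha$. Lemma~\ref{lem:count} gives $s_n(\gamma_0Q)\le Ce^{-cn^{1/3}}$, and we conclude by \eqref{eq:alg}.\qed

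\subsection{Proof of Theorem \ref{thm:strata}}
Let $\cZ_\ell=\{f\in\cM_\ell:h_0=\dots=h_{\ell-1}=0\}$. If $\widehat f$ is smooth and supported near $0$, then $\Phi(q)=\int e^{-iq\cdot y}f(y)\,dy$, because $\varphi_q$ has mean one. So $f\mapsto(h_0,\dots,h_\ell)$ takes all the admissible values. By density it does so already on $C_c^\infty$. Hence $\cZ_\ell$ has codimension $\sum_{j<\ell}(2j+1)=\ell^2$. On $\cZ_\ell$ we have $|\Phi(q)|\le C|q|\|f\|_{\cM_1}$, so $\cG:\cZ_\ell\to L^2(\R^3)$ is bounded by \eqref{eq:schur}.

We write $V_\nu$, $\rho_\nu$ and $f_\nu$ for the objects attached to $\nu$. Fix $\nu_*\in\Sigma_\ell$, with potential $V_*$ and source $f_*\in\cZ_\ell$, and let $\curv$ cross the real axis at $\eF$.

\subsubsection*{Step 1: a parametrization}
Let $\cB$ be a small ball around $V_*$ in the complex space $L^2+\cC'$. For $V\in\cB$ we define $Q_V$ by the contour integral, and we set $\rnl(V)=\rho_{Q_V}-\chi_0V$. Estimate \eqref{eq:CT} holds uniformly on $\cB$, and the means $c_R$ are uniformly small outside a fixed finite set. So \eqref{eq:loc2} holds for $Q_V$, uniformly on $\cB$. The map $\rnl:\cB\to L^1$ is bounded and holomorphic on each cell, hence holomorphic. By Lemma~\ref{lem:linear}(2) and \eqref{eq:double}, the map $f\mapsto\rnl(\cG f)$ is likewise holomorphic from a complex neighborhood of $f_*$ in $\cZ_\ell$ to $\cM_{2\ell}$. Thus
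$$\Psi(f)=\rnl(\cG f)-f$$
is real-analytic from a neighborhood of $f_*$ in $\cZ_\ell$ to $\cM_\ell$. It satisfies $\Psi(f_*)=\nu_*$ and
$$\Psi'(f_*)f=(\chi_{V_*}-\chi_0)\cG f-f .$$

The operator $(\chi_{V_*}-\chi_0)\cG$ is compact from $\cZ_\ell$ to $\cM_\ell$. Indeed it is bounded into $\cM_{2\ell}$, which controls the tails. It is also locally compact, because the equation $A\cG f=4\pi f$ bounds $\cG f$ in $H^{1/4}$ and the polarizabilities have exponentially decaying blocks. If $\Psi'(f_*)f=0$, then $U=\cG f\in L^2$ solves $-\Delta U=4\pi\chi_{V_*}U$. Since $\chi_{V_*}\le0$, we get $U=0$ and $f=0$. So $\Psi'(f_*)$ is an injective Fredholm operator of index $-\ell^2$. Therefore $\Psi$ embeds a neighborhood of $f_*$ onto an analytic submanifold of codimension $\ell^2$.

\subsubsection*{Step 2: this manifold coincides with $\Sigma_\ell$ near $\nu_*$}
The coercivity estimate in the proof of \cite[Theorem 1]{CL}, combined with the splitting used in \eqref{eq:newton}, bounds $\rho_\nu$ in $L^2\cap\cC$ on bounded subsets of $\cM_0$. Adding the variational inequalities for the convex energies $E_\nu$ and $E_{\nu'}$, we get
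$$D(\rho_\nu-\rho_{\nu'},\rho_\nu-\rho_{\nu'})\le\int(\rho_\nu-\rho_{\nu'})\,\big((\nu-\nu')\star|\cdot|^{-1}\big)\le C\|\nu-\nu'\|_{\cM_0}.$$
So $\nu\mapsto V_\nu\in L^2+\cC'$ is continuous. For $\nu$ near $\nu_*$ we thus have $V_\nu\in\cB$, and $\nu$ is regular.

Let $\nu\in\Sigma_\ell$ tend to $\nu_*$ in $\cM_\ell$. The constants in Step 1 of Section~\ref{sec:proofmain} are then uniform, because $\omega(V_\nu)$ converges in $\ell^2$. Hence $\rnl(V_\nu)$ is bounded in $\cM_{2\ell}$ and converges in $L^1$. It follows that $f_\nu\to f_*$ in $\cZ_\ell$, so $\nu=\Psi(f_\nu)$ lies on the manifold.

Conversely, let $\nu=\Psi(f)$ with $f$ near $f_*$, and let $V=\cG f$. We show that $V_\nu=V$. For real $V'\in\cB$, the operator $Q_{V'}$ is a Hilbert-Schmidt difference of projectors, so $\int\rnl(V')=\tr_0Q_{V'}$ is an integer \cite[Lemma 2]{HLS}. By continuity this integer is constant. Hence $\int d\nu=\int\rnl(V)=\int\rnl(V_\nu)$, that is, $Z=0$. By \eqref{eq:mom}, $f_\nu\in\cZ_1$ and $V_\nu\in L^2$. Both $V$ and $V_\nu$ solve $-\Delta V'=4\pi(\rho_{Q_{V'}}-\nu)$. Their difference $U=V_\nu-V\in L^2$ therefore solves
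$$-\Delta U=4\pi\int_0^1\chi_{V+tU}\,U\,dt .$$
The polarizabilities are nonpositive, so $U=0$. By Lemma~\ref{lem:linear}(3), $\nu\in\Sigma_\ell$.

\subsubsection*{Step 3: conclusion}
In the chart $\Psi$, the map $\nu\mapsto W_\ell$ is the linear surjection $f\mapsto h_\ell(-i\nabla)\vM$. It is thus an analytic submersion.

Take now $\nu_*=0$, for which $\Psi'(0)f=-f$. Choose a subspace $E\subset C_c^\infty$ of dimension $(\ell+1)^2$ on which $(h_0,\dots,h_\ell)$ is injective. Then $E$ is transverse to $\Sigma_\ell$ at $0$, and the differential of $W_\ell$ is bijective on $E\cap\cZ_\ell$. By the inverse function theorem, $W_\ell$ maps $E\cap\Sigma_\ell$ onto a neighborhood of $0$ in $\cW_\ell$.

For $\ell=1$ and small $\nu$ with $\int d\nu=0$, we have $f_\nu=-\nu+O(\|\nu\|_{\cM_1}^2)$. Hence $d=\int Y\,d\nu+O(\|\nu\|^2_{\cM_1})$, which gives the expansion quoted after the theorem.

Finally, let $U\in C_c^\infty$ be real, small and nonzero. Then $f=AU/4\pi$ decays exponentially, belongs to $\cZ_1$ and satisfies $\cG f=U$. The defect $\nu=\Psi(f)$ decays exponentially by \eqref{eq:loc2}. By Step 2 its potential is $U$, so it is nonzero and has infinite order.\qed

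\begin{thebibliography}{99}

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Asymptotics of the spectrum of pseudodifferential operators with anisotropic-homogeneous symbols}, Vestnik Leningrad. Univ. (1977), no.~13, 13--21.

\bibitem{BHO} J. Braun, T. Hudson and C. Ortner, \emph{Asymptotic expansion of the elastic far-field of a crystalline defect}, arXiv:2108.04765.

\bibitem{CDL} \'E. Canc\`es, A. Deleurence and M. Lewin, \emph{A new approach to the modeling of local defects in crystals: the reduced Hartree-Fock case}, Commun. Math. Phys. \textbf{281} (2008), 129--177.

\bibitem{CLT} \'E. Canc\`es, A. Levitt and J. Thomas, \emph{Decay of interatomic force constants in the reduced Hartree-Fock model}, arXiv:2506.09595.

\bibitem{CL} \'E. Canc\`es and M. Lewin, \emph{The dielectric permittivity of crystals in the reduced Hartree-Fock approximation}, Arch. Ration. Mech. Anal. \textbf{197} (2010), 139--177; arXiv:0903.1944.

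\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{For} B. A. Foreman, \emph{Quadratic response theory for spin-orbit coupling in semiconductor heterostructures}, arXiv:cond-mat/0506465.

\bibitem{FMNS} R. L. Frank, L. Meng, P. T. Nam and H. Siedentop, \emph{Eigenvalue asymptotics of M\"uller minimizers for atoms and molecules}, arXiv:2604.18386.

\bibitem{GL} D. Gontier and S. Lahbabi, \emph{Supercell calculations in the reduced Hartree-Fock model for crystals with local defects}, arXiv:1512.08636.

\bibitem{GLS} P. Gravejat, M. Lewin and \'E. S\'er\'e, \emph{Ground state and charge renormalization in a nonlinear model of relativistic atoms}, Commun. Math. Phys. \textbf{286} (2009), 179--215.

\bibitem{HLS} C. Hainzl, M. Lewin and \'E. S\'er\'e, \emph{Existence of a stable polarized vacuum in the Bogoliubov-Dirac-Fock approximation}, Commun. Math. Phys. \textbf{257} (2005), 515--562.

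\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Lah} S. Lahbabi, \emph{The reduced Hartree-Fock model for short-range quantum crystals with defects}, arXiv:1303.1165.

\bibitem{Lev} A. Levitt, \emph{Screening in the finite-temperature reduced Hartree-Fock model}, arXiv:1810.03342.

\bibitem{Lue} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. \textbf{73} (1987), 345--368.

\bibitem{PCM} R. M. Pick, M. H. Cohen and R. M. Martin, \emph{Microscopic theory of force constants in the adiabatic approximation}, Phys. Rev. B \textbf{1} (1970), 910--920.

\bibitem{Sim} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sob} A. V. Sobolev, \emph{Eigenvalue asymptotics for the one-particle density matrix}, arXiv:2103.11896.

\end{thebibliography}

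\end{document}
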